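\documentclass[journal]{IEEEtran}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\shift}{\operatorname{ShC}}
\newcommand{\queue}{\operatorname{DTQP}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lav}{L_{\mathrm{av}}}
\newcommand{\myqed}{\hfill $\blacktriangle$}

\begin{document}

\title{A Short Derivation of the Zero-Error Capacity\\
of Shift Channels and FIFO Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns two channels that displace the transmitted symbols:
a register in which each stored particle drifts by at most $K$ cells, and
a First-In-First-Out (FIFO) queue in which each packet is processed for at
most $K$ slots. Formulas for their zero-error capacities were given by
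Kova\v{c}evi\'c, Stojakovi\'c, and Tan. We give short, self-contained proofs
of both. In each converse the channel moves every particle into a prescribed
residue class modulo $K+1$, and the resulting outputs are counted directly.
This removes the reductions to binary and constant-weight codes, the appeal
to Shannon's theorem on adjacency reducing mappings, and the analysis of a
recurrence through its complex roots. For the queue it also bypasses a step
that the original proof leaves out.
\end{abstract}

\section{Introduction and preliminaries}

A channel can preserve the values of the transmitted symbols and still
destroy information by changing their positions. Peak shifts in magnetic
recording \cite{shamai} and the delays of packets in a queue \cite{anantharam}
are two standard instances. If the shifts or the processing times are bounded,
part of the positional information can be recovered with certainty.
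Kova\v{c}evi\'c, Stojakovi\'c, and Tan \cite{kst} quantified this for two
models. Their main results are the capacity formulas
\cite[Thms 4 and 6]{kst}, and our purpose is to prove these more simply.

The rest of this section recalls the models and discusses the known proofs.
Section \ref{sec:shift} treats the shift channel and Section \ref{sec:queue}
the queue; neither relies on a result from the cited papers.
Section \ref{sec:concl} concludes, and the Appendix settles a point about
the definition of capacity.

\subsection{Model A}

Fix integers $P\geq 1$ and $K\geq 0$, and put $q=K+1$.%
\footnote{For $P=0$ there is only one input of each length. Both capacities
are then zero, as the formulas below also give with $\log 0=-\infty$.}
In both models an input is a word ${\bf x}\in\{0,1,\ldots,P\}^n$. Its nonzero
symbols are called particles or packets, and their positions are denoted by
$i_1<\cdots<i_m$. An output $\bf z$ has the same nonzero symbols, in the same
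order, at positions $j_1<\cdots<j_m$. The notation
${\bf x}\rightsquigarrow{\bf z}$ means that $\bf z$ has positive probability
given $\bf x$, and $0^k$ is a run of $k$ zeros.

For the shift channel $\shift(P;K)$, the possible outputs are all such words
of length $n+K$ with
\begin{equation}
\label{eq:modelA}
  0\leq j_l-i_l\leq K, \qquad 1\leq l\leq m .
\end{equation}
Shifts in a general range $K_1,\ldots,K_2$ give this same channel, with
$K=K_2-K_1$, once the output cells are renumbered.

\subsection{Model B}

In the queue $\queue(P;K;\varphi)$, positions are time slots. The departure
slots are given by $j_0=0$ and
\begin{equation}
\label{eq:modelB}
  j_l=\max\{i_l,\,j_{l-1}+1\}+\kappa_l, \qquad 1\leq l\leq m ,
\end{equation}
and the output has length $\max\{n,j_m\}$. The processing times $\kappa_l$
are independent of each other and of the input. Their common distribution
$\varphi$ on $\{0,\ldots,K\}$ gives positive probability to each value.
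We write $\mu=1+\E[\kappa_1]$.

\subsection{Zero-Error Codes and Zero-Error Capacity}

A nonempty set $\C$ of inputs of length $n$ is a \emph{zero-error code} if
its members have pairwise disjoint sets of possible outputs. Its \emph{rate}
is $(\log|\C|)/\Lav$, where $\Lav$ is the expected output length for a
uniformly chosen codeword and logarithms are binary. The \emph{zero-error
capacity} is the $\limsup$, as $n\to\infty$, of the highest rate of a
zero-error code of length $n$.

\begin{remark}[Highest rate and largest size]
\label{rem:def}
The definition in \cite{kst} is worded in terms of codes of the largest size.
In Model A this makes no difference, as $\Lav=n+K$ for all codes. In Model B
the highest rate is what is intended: see Remark 3 of \cite{kst}, and the
capacity-achieving codes named after its Theorem 6, which need not be largest.
The Appendix determines the limiting rate of largest codes as well, and shows
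exactly when the capacity formula is valid for them.
\myqed
\end{remark}

\subsection{Previous Work}

The case $P=1$ of Model A was solved by Kova\v{c}evi\'c and Popovski
\cite{kp}. They replace codewords to bring an arbitrary code into a recursive
form, and then study the characteristic roots of the resulting recurrence.
The proof for general $P$ in \cite{kst} reduces to binary words of constant
weight and establishes the optimality of a lattice code by Shannon's theorem
on adjacency reducing mappings \cite[Thm 3]{shannon56}. It then obtains a
recurrence from a sum of binomial coefficients, checks that the characteristic
roots are distinct, and applies a theorem on their moduli. Similar routes are
taken for related channels in \cite{skews, duplication}.

We keep the code of \cite{kst}, its coordinates, and its rounding map. For
$P=1$, a description of the code by blocks is in \cite[Sec.~II-A]{kp}, as is
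the device of delaying the particles of the first $K+1$ slots to a common
output. Here a common output is written down for the whole word, which gives
optimality in one line for all weights and all $P$. The size of the code then
comes from a single sum of probabilities.

For Model B, the only proof we know is that of \cite{kst}. Its converse uses
a formula for the size of optimal constant-weight codes, whose proof is
omitted there and which does not hold in general (Remark \ref{rem:gap}).
Our converse does not require optimal codes to be found.

The general ideas behind our proofs are known. Bounding a code by a set of
outputs that every input can reach is the transversal bound; see, e.g.,
\cite{kulkarni}. Releasing packets at regular instants is a jamming strategy
studied by Giles and Hajek \cite{giles}. Giving a block of length $d$
probability $r^{-d}$ comes from Shannon's treatment of noiseless channels
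with unequal symbol durations \cite{shannon48}.

\section{Zero-error capacity of the shift channel}
\label{sec:shift}

The argument of this section is that the channel can turn \emph{any} input
into a codeword delayed by exactly $K$ cells.

\subsection{The Code}

Let $s_l({\bf x})=i_l-l$ be the number of zeros preceding the $l$th particle
of $\bf x$. A word of length $n$ is specified by its $m$ nonzero symbols and
these numbers, which are subject only to
$0\leq s_1\leq\cdots\leq s_m\leq n-m$. Condition \eqref{eq:modelA} reads
\begin{equation}
\label{eq:s}
  0\leq s_l({\bf z})-s_l({\bf x})\leq K, \qquad 1\leq l\leq m .
\end{equation}
Let $\B(n)$ consist of the words of length $n$ in which every $s_l$ is a
multiple of $q$. Equivalently, $\B(n)$ is the set of length-$n$ prefixes of
infinite concatenations of the blocks
\begin{equation}
\label{eq:blocks}
  1,\quad 2,\quad \ldots,\quad P,\quad 0^q .
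\end{equation}

\subsection{Optimality and the Capacity}

For $x>0$, the equation $x^{K+1}-Px^K-1=0$ is equivalent to
$Px^{-1}+x^{-q}=1$. The left side of the latter is strictly decreasing,
equals $P+1$ at $x=1$, and tends to $0$. So there is exactly one positive
root $r$, and $r>1$.

\begin{theorem}
\label{thm:shift}
For every $n$, the set $\B(n)$ is a largest zero-error code for the
$\shift(P;K)$, and
\begin{equation}
\label{eq:size}
  r^n\leq|\B(n)|\leq r^{n+K} .
\end{equation}
In particular, this channel has zero-error capacity $\log r$.
\end{theorem}

\begin{IEEEproof}
If a word of $\B(n)$ is sent, then by \eqref{eq:s} the receiver recovers it
by rounding each $s_l({\bf z})$ down to a multiple of $q$. Thus $\B(n)$ is
zero-error.

Now take any input $\bf x$ and round each $s_l({\bf x})$ down to a multiple
of $q$, keeping the nonzero symbols. Rounding is monotone, so this defines a
word ${\bf c}\in\B(n)$. Since
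\[
  s_l(0^K{\bf c})-s_l({\bf x})=K-\big(s_l({\bf x})\bmod q\big)
  \in\{0,\ldots,K\},
\]
we have ${\bf x}\rightsquigarrow 0^K{\bf c}$. The map
${\bf x}\mapsto{\bf c}$ is therefore injective on every zero-error code, and
no such code is larger than $\B(n)$.

To count, concatenate independent random blocks from \eqref{eq:blocks}, a
block of length $d$ having probability $r^{-d}$. This is a distribution
because $Pr^{-1}+r^{-q}=1$. The blocks start with different symbols, so
prescribing the prefix ${\bf c}\in\B(n)$ is the same as prescribing the blocks
that meet the first $n$ positions. Their total length is between $n$ and
$n+K$. Hence each ${\bf c}\in\B(n)$ is the prefix with probability between
$r^{-n-K}$ and $r^{-n}$. These probabilities sum to one, which gives
\eqref{eq:size}. Taking logarithms and dividing by $\Lav=n+K$ gives the
capacity.
\end{IEEEproof}

The map ${\bf x}\mapsto{\bf c}$ preserves Hamming weight, so the proof also
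shows optimality within each weight, which is \cite[Thm 3]{kst}.

\section{Zero-error capacity of FIFO queues}
\label{sec:queue}

For the queue we again select one possible output for each input. This time
we also have to read off from it how long the input keeps the server busy.

\subsection{Departures at the Ends of Frames}

Divide time into \emph{frames} of $q$ slots, ending at $q,2q,3q,\ldots$\,.
Whatever the earlier departures, \eqref{eq:modelB} offers a packet $q$
consecutive departure slots, and exactly one of them ends a frame. Each input
$\bf x$ thus has a unique possible output in which all packets leave at ends
of frames. Call its departure slots $j^*_1,\ldots,j^*_m$, with $j^*_0=0$, and
let ${\bf u}({\bf x})$ list its symbols in slots $q,2q,\ldots,j^*_m$.
Given $n$, this word determines the output. Consequently,
\emph{the map ${\bf x}\mapsto{\bf u}({\bf x})$ is injective on every
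zero-error code.}

Let $b$ be the length of the longest suffix of ${\bf u}({\bf x})$ without
zeros, and $a$ the number of symbols before that suffix. For ${\bf x}=0^n$
the word is empty and $a=b=0$; otherwise $b\geq1$.

\begin{example}
Let $P=2$, $K=1$, and ${\bf x}=1000212$. The packets are sent in slots
$1,5,6,7$ and, in the selected output, leave in slots $2,6,8,10$. Thus
${\bf u}({\bf x})=10212$, $a=2$, and $b=3$. The empty second frame reveals
that the last three packets were sent after slot $4$.
\myqed
\end{example}

\subsection{The Capacity}

\begin{theorem}
\label{thm:queue}
The $\queue(P;K;\varphi)$ has zero-error capacity
\[
  R=\max\left\{\frac{\log(P+1)}{K+1},\;
               \frac{\log P}{1+\E[\kappa_1]}\right\}.
\]
Moreover, each zero-error code $\C$ of length $n$ satisfies
\begin{equation}
\label{eq:converse}
  \log|\C|\leq R\,\Lav+2\log(n+1).
\end{equation}
\end{theorem}

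\begin{IEEEproof}
For achievability we use the two codes of \cite{kst}. In the first, each of
the $\lfloor n/q\rfloor$ complete frames starts with an arbitrary symbol and
all other slots are empty. Every packet then finds the server free and leaves
within its own frame. So the code is zero-error, $\Lav=n$, and the rate tends
to $\log(P+1)/q$. The second code is $\{1,\ldots,P\}^n$, which is zero-error
because packets keep their order. Its output length is
$\sum_{l=1}^n(1+\kappa_l)$, so its rate is $(\log P)/\mu$.

For the converse, we claim that \emph{the last $b$ packets of any input are
sent after slot $aq$}. This is clear if $a=0$. Otherwise let $l$ be the index
of the first of them. Then $j^*_l=(a+1)q$, so \eqref{eq:modelB} gives
$\max\{i_l,j^*_{l-1}+1\}>aq$. As no packet leaves in frame $a$, we have
$j^*_{l-1}+1\leq aq$. Hence $i_l>aq$, as claimed. In particular,
\begin{equation}
\label{eq:fit}
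  aq+b\leq n .
\end{equation}

The claim is about the input alone, so we may use it when the processing
times are random. Each of those $b$ packets occupies the server for $\mu$
slots on average, one packet at a time and all after slot $aq$. The expected
output length for this input is thus at least $aq+b\mu$. For $\bf x$ uniform
on a zero-error code $\C$, it follows that
\begin{equation}
\label{eq:time}
  \Lav\geq q\,\E[a]+\mu\,\E[b] .
\end{equation}
On the other hand, $(a,b)$ takes at most $(n+1)^2$ values by \eqref{eq:fit},
and at most $(P+1)^aP^b$ codewords share a value, by the injectivity of
$\bf u$. The entropy identity
$\log|\C|=H({\bf x})=H(a,b)+H({\bf x}\mid a,b)$ therefore gives
\begin{equation}
\label{eq:bits}
\begin{split}
  \log|\C|\leq{}& \E[a]\log(P+1)+\E[b]\log P\\
                & +2\log(n+1).
\end{split}
\end{equation}
Since $\log(P+1)\leq Rq$ and $\log P\leq R\mu$, inequalities \eqref{eq:time}
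and \eqref{eq:bits} imply \eqref{eq:converse}. Dividing by $\Lav\geq n$ shows
that no rate exceeds $R+\frac{2}{n}\log(n+1)$.
\end{IEEEproof}

\begin{remark}[Constant-weight codes]
\label{rem:gap}
The converse in \cite{kst} uses its equation (12). This states that, for
$P=1$, $n\equiv1\pmod q$, and $n\geq Wq-K$, a largest zero-error code of
weight $W$ has $\binom{(n+K)/q}{W}$ words. For $K=1$, $n=5$, $W=3$ the value
is $1$. However, $\{11100,\,00111\}$ is zero-error, since the first packet
leaves by slot $2$ for one word and no earlier than slot $3$ for the other.
Theorem \ref{thm:queue} shows that the capacity formula is correct
nonetheless.
\myqed
\end{remark}

\section{Concluding remarks}
\label{sec:concl}

Both converses rest on the fact that $K+1$ consecutive integers contain one
member of each residue class modulo $K+1$. In the shift channel we applied it
to the number of zeros before a particle, and in the queue to the departure
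slot. The variants in \cite{kst} with additional noise, error detection, or
continuous time were not considered here. It would be interesting to know
whether one selected output per input can also give tight bounds when packets
may be dropped or reordered, two extensions proposed in that paper.

\appendix

We return to Remark \ref{rem:def} and find the rates of codes chosen for
their size alone. Nothing above depends on this.

\begin{proposition}
As $n\to\infty$, the rates of largest zero-error codes for the
$\queue(P;K;\varphi)$ tend to $(\log P)/\mu$ if $P\geq2$ and $K\geq1$, and
to $\log(P+1)/q$ otherwise.
\end{proposition}

\begin{IEEEproof}
Put $\alpha=\log(P+1)/q$ and $\beta=\log P$. Then $\alpha<\beta$ if $P\geq2$
and $K\geq1$, and $\alpha>\beta$ otherwise. A largest code $\C$ is at least
as large as both codes in the proof of Theorem \ref{thm:queue}. Together with
\eqref{eq:fit} and \eqref{eq:bits}, this gives
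\begin{align*}
  n\max\{\alpha,\beta\}-O(1)&\leq\log|\C|\\
     &\leq\alpha\,(n-\E[b])+\beta\,\E[b]+o(n).
\end{align*}
Hence $\log|\C|=n\max\{\alpha,\beta\}+o(n)$, and it remains to find $\Lav$.

If $\alpha<\beta$, the display forces $\E[b]=n-o(n)$, so
$\Lav\geq\mu n-o(n)$ by \eqref{eq:time}. Induction in \eqref{eq:modelB} gives
$j_l\leq i_l+\kappa_1+\cdots+\kappa_l$, so also $\Lav\leq\mu n$.

If $\alpha>\beta$, the display forces $\E[b]=o(n)$. As
$j^*_l\geq\max\{i_l,j^*_{l-1}+q\}$, induction in \eqref{eq:modelB} gives
$j_l\leq j^*_l+K$. Thus $j_m\leq(a+b)q+K\leq n+(b+1)K$ by \eqref{eq:fit},
and $\Lav=n+o(n)$.
\end{IEEEproof}

The rates of largest codes therefore tend to $R$, except when $P\geq2$,
$K\geq1$, and $(\log P)/\mu<\log(P+1)/q$. For example, if $P=2$, $K=1$, and
$\varphi$ is uniform, they tend to $2/3$, whereas
$R=\frac12\log3\approx0.79$.

\end{document}
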